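\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ex}{\operatorname{ex}}

\title{A short proof of an orientation theorem\\ for edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ding, Hu, Wang and Yang proved that if an edge-colored graph on $n$ vertices has no properly colored $K_{s,t}$, then some of its edges can be oriented so that all directed cycles are properly colored and each outdegree falls short of the color degree by only $O(n^{1-1/s})$. This ties short properly colored cycles to the Caccetta-H\"aggkvist Conjecture. We give a short proof of their theorem, with the same leading constant and a smaller additive term. The orientation is read off from an arbitrary maximal properly colored subgraph, and the error is bounded by one count of stars in that subgraph. The argument also gives a smaller leading constant for $s\geq3$, and bounds the total color degree in terms of a Tur\'an number.
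\end{abstract}

\section{Introduction}
Graphs in this note are finite and simple, and we follow \cite{BM} for standard terms. Let $G$ be an \emph{edge-colored graph}, that is, a graph in which every edge carries a color. A subgraph of $G$ is \emph{properly colored} if no two of its edges with a common end have the same color, and \emph{rainbow} if it repeats no color at all. The \emph{color degree} $d^c_G(v)$ counts the different colors on the edges at $v$, and $\delta^c(G)$ is the smallest color degree in $G$.

Work on properly colored cycles goes back to Grossman and H\"aggkvist \cite{GH} and Yeo \cite{YEO}, who described the edge-colored graphs without such cycles. Much of the later work concerns color degree conditions. For example, Li \cite{LI} showed that $\delta^c(G)\geq(n+1)/2$ forces a rainbow triangle in a graph of order $n$. For other fixed lengths see \cite{CMNO,XMZ}, and for long cycles see \cite{LO,HLN}.

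Questions of this kind contain questions on directed cycles, by a construction of Li \cite{LI}. Given an oriented graph, color each arc by the name of its head and then forget the directions. The properly colored cycles of the resulting graph are exactly the directed cycles of the original one, and each color degree is at least the corresponding outdegree.

Write $f(n,r)$ for the smallest minimum outdegree that forces a directed cycle of length at most $r$ in every digraph on $n$ vertices. Its conjectured value is as follows; see \cite{SU} for a survey and \cite{AGHL} for an account of recent progress.

\begin{conjecture}[Caccetta and H\"aggkvist \cite{CH}]
If $n\geq r\geq1$, then $f(n,r)=\lceil n/r\rceil$.
\end{conjecture}

Ding, Hu, Wang and Yang \cite{DHWY} introduced the analogous function $f_c(n,r)$, the smallest minimum color degree that forces a properly colored cycle of length at most $r$ in every edge-colored graph on $n$ vertices. Li's construction gives $f_c(n,r)\geq f(n,r)$. They showed that this is nearly an equality once $r\geq4$.

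\begin{theorem}[cf.\ \cite{DHWY}]\label{cycles}
If $n\geq r\geq4$, then $f_c(n,r)\leq f(n,r)+2\sqrt n$.
\end{theorem}

They derived this from their main structural result, which is a partial converse to Li's construction. For $t\geq s\geq2$, put
\[
\sigma_{s,t}=s\left(\frac{t-1}{(s-1)!}\right)^{1/s}.
\]

\begin{theorem}[cf.\ \cite{DHWY}]\label{main}
Let $2\leq s\leq t<n$ be integers, and let $G$ be an edge-colored graph on $n$ vertices in which no copy of $K_{s,t}$ is properly colored. Then some spanning subgraph $H$ of $G$ has an orientation $D$ such that
\begin{description}
\item[(i)] $d^+_D(v)\geq d^c_G(v)-\sigma_{s,t}n^{1-1/s}-\frac{s-2}{2}$ for all $v\in V(G)$;
\item[(ii)] all directed cycles of $D$ are properly colored in $H$.
\end{description}
\end{theorem}

\begin{remark}
Both theorems are stated in a slightly stronger form than in \cite{DHWY}. There, Theorem \ref{cycles} has $2\sqrt n+1$ in place of $2\sqrt n$, and (i) reads $d^+_D(v)>d^c_G(v)-\sigma_{s,t}n^{1-1/s}-s$.
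\end{remark}

Our aim is a simpler proof of Theorem \ref{main}. The only earlier proof we know is the one in \cite{DHWY}. It passes to the bipartite double cover of $G$ and greedily selects a sequence of rainbow stars, keeping track of the vertices that have been saturated with $s-1$ colors. Two counting claims and an optimized threshold show that few edges are lost, and the result is then pruned and projected back to $G$. In effect, that proof gives each vertex a list of at most $s-1$ colors, and directs an edge towards one end when its color is listed at that end only.

We keep this way of directing edges, but not the construction of the lists. The new point is that the lists need not be short: they may be as long as the error term in (i). So we take \emph{any} maximal properly colored subgraph $F$, let each vertex list the colors it sees in $F$, and erase the few longest lists. No double cover, selection process or saturation is needed. What remains is an uncolored estimate on the degrees of $F$, which follows from the star count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

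For completeness, we recall from \cite{DHWY} how Theorem \ref{cycles} follows.

\begin{proof}[\textbf{Proof of Theorem \ref{cycles}}]
Let $G$ have $n$ vertices and $\delta^c(G)\geq f(n,r)+\lfloor2\sqrt n\rfloor$. If $G$ has a properly colored $K_{2,2}=C_4$, we are done, since $r\geq4$. Otherwise Theorem \ref{main} applies with $s=t=2$ and $\sigma_{2,2}=2$. As degrees are integers, all outdegrees of $D$ are at least $f(n,r)$. Hence $D$ has a directed cycle of length at most $r$, and this cycle is properly colored.
\end{proof}

Section 2 fixes notation, and Section 3 contains the whole proof of Theorem \ref{main}. Section 4 gives two further consequences of the method, and Section 5 discusses its limits.

\section{Basic Notation}
We write $c(uv)$ for the color of an edge $uv$. For a spanning subgraph $F$ of an edge-colored graph $G$, let $C_F(v)$ be the set of colors on the edges of $F$ at $v$. Thus $d^c_G(v)=|C_G(v)|$, and $|C_F(v)|=d_F(v)$ if $F$ is properly colored. We call a properly colored spanning subgraph $F$ \emph{maximal} if adding any other edge of $G$ makes it no longer properly colored. Such a subgraph always exists.

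The number of edges of $G$ is $e(G)$, and $\ex(n,J)$ is the largest number of edges in a graph on $n$ vertices with no copy of $J$. We use the following inequality twice.

\begin{fact}\label{binom}
For all integers $m\geq0$ and $p\geq1$, we have $m\leq p-1+\binom mp$.
\end{fact}

This is trivial for $m<p$. For $m\geq p$, note that $\{1,\ldots,m\}$ has $m-p+1$ subsets consisting of $p$ consecutive numbers.

\section{Proof of Theorem \ref{main}}
The first lemma builds the orientation and holds for every edge-colored graph. It rests on the familiar fact that a maximal matching meets every edge, applied in each color class.

\begin{lemma}\label{orient}
Let $F$ be a maximal properly colored spanning subgraph of an edge-colored graph $G$, and let $d_1\geq\cdots\geq d_n$ be the degrees of $F$. For every $k\in\{1,\ldots,n\}$, some spanning subgraph of $G$ has an orientation $D$ in which all directed cycles are properly colored and
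\[
d^+_D(u)\geq d^c_G(u)-(d_k+k-1)\qquad\text{for all }u\in V(G).
\]
\end{lemma}

\begin{proof}
Let $B$ consist of $k-1$ vertices of largest degree in $F$. Put $L(v)=\emptyset$ for $v\in B$ and $L(v)=C_F(v)$ for $v\notin B$, so that $|L(v)|\leq d_k$ for all $v$. Let $D$ be the digraph on $V(G)$ with an arc from $u$ to $v$ whenever
\[
uv\in E(G)\quad\text{and}\quad c(uv)\in L(v)\setminus L(u).
\]
No edge receives both directions. Arcs entering a vertex $v$ have colors in $L(v)$, and arcs leaving $v$ have colors outside $L(v)$. Hence every directed cycle is properly colored.

Fix a vertex $u$. For each color $a\in C_G(u)\setminus L(u)$, choose an edge $uv$ of color $a$, taking it from $F$ if possible. Then $a\in C_F(v)$. This is clear if $uv\in E(F)$. Otherwise $a\notin C_F(u)$, so if also $a\notin C_F(v)$, we could add $uv$ to $F$, contrary to maximality. Thus $(u,v)$ is an arc of $D$ unless $v\in B$. Different colors give different vertices $v$, so
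\begin{equation}\label{loss}
d^+_D(u)\geq d^c_G(u)-|L(u)|-|B|.
\end{equation}
Since $|L(u)|\leq d_k$ and $|B|=k-1$, the lemma follows.
\end{proof}

The second lemma finds a good value of $k$ by averaging, and involves no colors.

\begin{lemma}\label{degrees}
Let $2\leq s\leq t<n$, and let $F$ be a $K_{s,t}$-free graph with degrees $d_1\geq\cdots\geq d_n$. Then $d_k+k-1\leq\sigma_{s,t}n^{1-1/s}+\frac{s-2}{2}$ for some $k\in\{1,\ldots,n\}$.
\end{lemma}

\begin{proof}
Put $y=\big((s-1)!\,n/(t-1)\big)^{1/s}$, $x=n/y$ and $l=\lceil y\rceil$. Then $sx=\sigma_{s,t}n^{1-1/s}$, and $1\leq l\leq n$ because $(s-1)!\leq n^{s-1}$. From $l-1<y\leq l$ we get
\begin{equation}\label{choice}
\frac nl\leq x\qquad\text{and}\qquad (t-1)\binom{l-1}{s-1}\leq\frac{(t-1)y^{s-1}}{(s-1)!}=x.
\end{equation}

Take $l$ vertices of largest degree, and let $m_v$ be the number of them adjacent to $v$. Any $s$ of them have at most $t-1$ common neighbors, so Fact \ref{binom} gives
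\[
\sum_{k=1}^{l}d_k=\sum_{v\in V(F)}m_v\leq(s-1)n+\sum_{v\in V(F)}\binom{m_v}{s}\leq(s-1)n+(t-1)\binom ls.
\]
Fact \ref{binom} and \eqref{choice} also give $l-1\leq s-2+\binom{l-1}{s-1}\leq s-2+x$. Therefore the average of $d_k+k-1$ over $k=1,\ldots,l$ is at most
\begin{align*}
\frac{(s-1)n}{l}+\frac{t-1}{s}\binom{l-1}{s-1}+\frac{l-1}{2}
&\leq(s-1)x+\frac xs+\frac{s-2+x}{2}\\
&\leq sx+\frac{s-2}{2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $F$ be a maximal properly colored spanning subgraph of $G$. A copy of $K_{s,t}$ in $F$ would be properly colored, so $F$ is $K_{s,t}$-free. Apply Lemma \ref{orient} with the value of $k$ given by Lemma \ref{degrees}, and let $H$ be the underlying graph of $D$.
\end{proof}

\section{More Applications of Lemma \ref{orient}}
Lemma \ref{orient} turns bounds for uncolored graphs into bounds on color degrees. We give two examples, neither of which is needed for Theorem \ref{main}. The K\H{o}v\'ari-S\'os-Tur\'an theorem \cite{KST} says that a bipartite graph with parts of sizes $l$ and $n$, in which no $s$ vertices of the first part have $t$ common neighbors, has at most $(t-1)^{1/s}ln^{1-1/s}+(s-1)n$ edges. Hence the degrees $d_1\geq\cdots\geq d_n$ of a $K_{s,t}$-free graph satisfy
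\begin{equation}\label{kst}
d_1+\cdots+d_l\leq(t-1)^{1/s}ln^{1-1/s}+(s-1)n\qquad(1\leq l\leq n).
\end{equation}

\subsection{A Smaller Leading Constant}
The AM-GM inequality gives $(s-1)!\leq(s/2)^{s-1}$, so $\sigma_{s,t}\geq2(t-1)^{1/s}$. For fixed $t\geq s\geq3$, the next result therefore at least halves the leading constant in Theorem \ref{main}.

\begin{theorem}
In Theorem \ref{main}, assertion (i) may be replaced by
\[
d^+_D(v)\geq d^c_G(v)-(t-1)^{1/s}n^{1-1/s}-\sqrt{2(s-1)n}\qquad\text{for all }v\in V(G).
\]
\end{theorem}

\begin{proof}
Put $z=\sqrt{2(s-1)n}$. If $z>n$, the digraph with no arcs will do. Otherwise let $l=\lceil z\rceil\leq n$, and take $F$ as in Lemma \ref{orient}. By \eqref{kst}, the average of $d_k+k-1$ over $k=1,\ldots,l$ is at most
\[
(t-1)^{1/s}n^{1-1/s}+\frac{(s-1)n}{l}+\frac{l-1}{2}\leq(t-1)^{1/s}n^{1-1/s}+z.
\]
Apply Lemma \ref{orient} with a value of $k$ that does not exceed this average.
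\end{proof}

\subsection{Total Color Degree}
If only the sum of the color degrees matters, no list has to be erased.

\begin{theorem}\label{total}
Let $J$ be a graph with at least one edge. If an edge-colored graph $G$ on $n$ vertices has no properly colored copy of $J$, then
\[
\sum_{v\in V(G)}d^c_G(v)\leq e(G)+\ex(n,J).
\]
\end{theorem}

\begin{proof}
Use the construction of Lemma \ref{orient} with $k=1$, so that $B=\emptyset$. By \eqref{loss}, we have $d^c_G(v)\leq d^+_D(v)+d_F(v)$ for all $v$. No edge of $F$ becomes an arc, since its color is listed at both ends. Summing over $v$ gives
\[
\sum_{v\in V(G)}d^c_G(v)\leq\big(e(G)-e(F)\big)+2e(F)=e(G)+e(F).
\]
Finally, $e(F)\leq\ex(n,J)$ because $F$ is $J$-free.
\end{proof}

Equality holds for a rainbow $J$-free graph with $\ex(n,J)$ edges. By Theorem \ref{total} and the case $l=n$ of \eqref{kst}, a properly colored $K_{s,t}$ is forced by
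\[
\sum_{v\in V(G)}d^c_G(v)>\binom n2+\frac12(t-1)^{1/s}n^{2-1/s}+\frac12(s-1)n.
\]
This improves the bound $n^2/2+\sigma_{s,t}n^{2-1/s}+sn$ of \cite{DHWY}. For $s=t=2$ more is known: Xu, Magnant and Zhang \cite{XMZ} proved that a total color degree of at least $n(n+1)/2+1$ suffices when $n\geq4$.

\section{Concluding Remarks}
The long lists that shorten our proof carry less information than those of \cite{DHWY}. The key lemma of that paper, with lists of at most $s-1$ colors, is used there again for rainbow $4$-cycles. It also yields a bipartite variant of Theorem \ref{main} in which the error at a vertex depends only on the size of the opposite part. We have not reproved these auxiliary statements.

The error in Theorem \ref{main} cannot be smaller than $\ex(n,K_{s,t})/n$. Indeed, in a rainbow graph the color degrees sum to $2e(G)$, while the outdegrees of $D$ sum to at most $e(G)$. Since $\ex(n,C_4)=(\frac12+o(1))n^{3/2}$ \cite{ERS}, the order $\sqrt n$ is correct for $s=t=2$.

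This example does not limit Theorem \ref{cycles}, and the question from \cite{DHWY} about the true size of $f_c(n,r)-f(n,r)$ is not answered here. If $G$ has no properly colored cycle of length at most $r$, then $F$ has girth greater than $r$, whereas we used only that $F$ is $C_4$-free. Girth alone cannot improve the order of the bound in Lemma \ref{degrees}: a union of $m$ disjoint stars with $m$ leaves each has $n=m(m+1)$ and $d_k+k-1\geq m$ for all $k$. A bound of smaller order by this method would require a more careful choice of $F$ or of the lists.

\end{document}
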